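\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.25cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\pone{\P^1}
\def\rat{\operatorname{Rat}}
\def\cB{\mathcal{B}}
\def\cO{\mathcal{O}}
\def\fO{\mathfrak{O}}

\begin{document}

\title{Rescaling limits of rational maps: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Kiwi's theorems on rescaling limits of complex rational maps.
The bound $2d-2$ on the number of independent limits which are not postcritically finite is obtained by counting the critical values of one large iterate.
The classification in degree two is obtained from a formula for the radius of the image of a ball.
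Neither Berkovich spaces nor trees of spheres are needed.
\end{abstract}

\maketitle

\section{Introduction}

Through their coefficients, the rational maps of degree $d$ on the Riemann sphere $\pone$ form an open subset $\rat^d$ of $\P^{2d+1}$.
When maps tend to the boundary of $\rat^d$, an iterate may still converge to a non-trivial dynamical system if it is viewed in suitable moving coordinates.
Kiwi~\cite{KiwiRescaling} called such systems rescaling limits.
He proved that at most $2d-2$ of them fail to be postcritically finite, and he classified them for $d=2$.
Our purpose is to give elementary proofs of both results.

The idea behind the bound is the following.
The $m$-th iterate of a degree $d$ map has at most $(2d-2)m$ critical values.
A rescaling limit of period $q$ which is not postcritically finite is visible in $q$ different coordinates.
Each of them detects about $m/q$ of these critical values, and different coordinates detect essentially different ones.
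So each such limit uses about $m$ critical values, and there is room for only $2d-2$ limits.

We now recall the definitions and state the theorems, for holomorphic families and then for sequences.
Maps are said to converge {\sf outside a finite set} if they converge uniformly on compact subsets of the complement in $\pone$ of some finite set.

\subsection*{Holomorphic families}
A {\sf holomorphic family} $\{f_t\}$ of degree $d$ is a holomorphic map from a neighborhood of $0\in\C$ to $\P^{2d+1}$ with $f_t\in\rat^d$ for $t\ne0$.
Families of degree $1$ are called {\sf moving frames}.

\begin{definition}\label{def:family}
A moving frame $\{M_t\}$ is a {\sf rescaling} for $\{f_t\}$ if, for some $q\ge1$, the maps $M_t^{-1}\circ f_t^q\circ M_t$ converge outside a finite set, as $t\to0$, to a rational map $g$ of degree at least $2$.
The least such $q$ is the {\sf period}, and the corresponding $g$ is the {\sf rescaling limit}.

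Two rescalings $\{M_t\}$, $\{L_t\}$ are {\sf dynamically dependent} if, for some $\ell\ge0$, the maps $L_t^{-1}\circ f_t^\ell\circ M_t$ converge outside a finite set to a non-constant rational map.
\end{definition}

\begin{introtheorem}[Kiwi]\label{thm:family}
For a holomorphic family of degree $d\ge2$, a collection of pairwise dynamically independent rescalings whose limits are not postcritically finite has at most $2d-2$ members.

Let $d=2$. Then every collection of pairwise dynamically independent rescalings has at most two members.
If some rescaling has period at least $2$, exactly one of the following alternatives occurs.
\begin{enumerate}
\item There are two dynamically independent rescalings, with periods $q'>q>1$.
The limit of period $q$ is quadratic and has a multiple fixed point and a prefixed critical point.
The limit of period $q'$ is conjugate to a quadratic polynomial.
\item All rescalings are dynamically dependent on a single one, whose limit is quadratic and has a multiple fixed point.
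\end{enumerate}
\end{introtheorem}

\subsection*{Sequential rescalings}
A sequence $\{M_n\}$ of M\"obius transformations will be called a {\sf frame}.
Rescalings for a sequence $\{f_n\}\subset\rat^d$, their periods and their limits are defined as above, with $n\to\infty$ in place of $t\to0$.

\begin{definition}\label{def:sequence}
Two rescalings $\{M_n\}$, $\{L_n\}$ for $\{f_n\}$, with periods dividing $q$, are {\sf dynamically dependent} if there are $1\le m\le q$ and a subsequence along which both
$$L_n^{-1}\circ f_n^m\circ M_n\qquad\text{and}\qquad M_n^{-1}\circ f_n^{q-m}\circ L_n$$
converge outside a finite set to non-constant rational maps.
\end{definition}

\begin{introtheorem}[Kiwi]\label{thm:sequence}
For a sequence $\{f_n\}\subset\rat^d$ with $d\ge2$, a collection of pairwise dynamically independent rescalings whose limits are not postcritically finite has at most $2d-2$ members.

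Let $d=2$. Then every collection of pairwise dynamically independent rescalings has at most two members.
If some rescaling has period at least $2$ along every subsequence, then $\{f_n\}$ has a subsequence for which exactly one of the alternatives {\rm(1)}, {\rm(2)} of Theorem~\ref{thm:family} occurs.
\end{introtheorem}

In the arXiv version of~\cite{KiwiRescaling}, the last assertion is stated without reference to subsequences, although subsequences are extracted in its proof.
Both references are necessary: Section~\ref{sec:examples} shows that the assertion is false if either one is dropped.

\subsection*{Earlier work}
Kiwi proves the bound on the Berkovich line over the completed field of Puiseux series, by finding a critical point in the basin of each relevant cycle.
He takes the quadratic case from his study~\cite{KiwiQuadratic} of quadratic maps over that field, and reduces sequences to families by resolving the indeterminacies of an iteration map.
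Arfeux gave second proofs of the bound~\cite{ArfeuxTrees} and of the classification~\cite{ArfeuxApprox} by developing a theory of covers between trees of spheres.
His classification includes bicritical maps, for which see also Nie and Pilgrim~\cite{NiePilgrim}.
Recently Favre and Gong~\cite{FavreGong2} extended Kiwi's results to generalized rescaling limits, following his strategy and relying on~\cite{KiwiQuadratic} in degree two.

Several of our ingredients come from this literature.
Reduction of degenerate maps is due to DeMarco~\cite{DeMarcoIteration}.
The action on classes of frames is Kiwi's, and Lemma~\ref{lem:values} is an analytic relative of his lemma on critical values.
Ultrafilters were used for degenerating maps by Luo~\cite{Luo} and by Favre and Gong~\cite{FavreGong1}.
Our quadratic normal form is Milnor's~\cite{MilnorQuadratic}.
The parabolic limit $z+1/z+\tau$ goes back to Stimson~\cite{Stimson} and Epstein~\cite{Epstein}, and Epstein also applies Fatou's theorem to it; see also~\cite{DeMarcoQuadratic}.
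Lemma~\ref{lem:unique} plays the part of the annuli lemma in~\cite{ArfeuxApprox}.
What appears to be new is the count in Section~\ref{sec:count}, and the derivation of the entire classification from the radius formula in Section~\ref{sec:quadratic}.

From complex dynamics we use only two classical facts~\cite[\S10, \S12]{MilnorBook}, both for rational maps of degree at least $2$.
The {\sf fixed point formula} says that if all fixed points are simple, their multipliers satisfy $\sum 1/(1-\mu_i)=1$.
{\sf Fatou's theorem} says that a multiple fixed point attracts a critical orbit which never lands on it.

\subsection*{Outline}
Section~\ref{sec:examples} contains two examples, which are not used in the proofs.
In Section~\ref{sec:frames} we interpret rescalings as cycles of frames.
We bound the number of cycles in Section~\ref{sec:count} and classify the quadratic ones in Section~\ref{sec:quadratic}.
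Theorems~\ref{thm:family} and~\ref{thm:sequence} are deduced in Section~\ref{sec:back}.

\section{Examples}\label{sec:examples}

\subsection{A period which drops}
Let $f_n(z)=z^2$ for $n$ even and $f_n(z)=z^{-2}$ for $n$ odd.
The identity frame is a rescaling of period $2$ with limit $z^4$, but its period is $1$ along the even integers.
By Theorem~\ref{thm:quadratic} below, no subsequence has a rescaling limit with a multiple fixed point.
So the hypothesis on the period in Theorem~\ref{thm:sequence} has to concern subsequences.

\subsection{Two quadratic limits}
Put
$$f_{n,\tau}(z)=\Bigl(-1+\frac{\tau}{n}\Bigr)\Bigl(z+\frac1z\Bigr)+n,\qquad g_\tau(z)=z+\frac1z+\tau .$$
Then $f_{n,\tau}^2(z)\to g_\tau(z)$ locally uniformly for $(z,\tau)\in\C^\times\times\C$.
The function $g_\tau^2(1)=(2\tau^2+6\tau+5)/(\tau+2)$ vanishes at $\sigma=(-3+i)/2$.
One preimage of $1$ under $f_{n,\tau}$ is asymptotic to $1/n$ and depends holomorphically on $\tau$.
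By Hurwitz's theorem there are $\tau_n\to\sigma$ such that, for $f_n=f_{n,\tau_n}$ and $n$ large, $f_n^4(1)$ is this preimage.

Let $\kappa=g_\sigma'(g_\sigma(1))=1+2i$.
For $w=O(n^{-2})$ we have $f_n^4(1+w)=f_n^4(1)+(\kappa+o(1))w^2$, and $f_n'\sim n^2$ at these points.
Hence $M_n(u)=1+u/(\kappa n^2)$ is a rescaling of period $5$ with limit $u^2$.
Together with the period $2$ limit $g_\sigma$, this illustrates alternative (1).

Now, for odd $n$, replace the coefficients of $f_n$ and $M_n$ by their complex conjugates.
The rescaling with limit $u^2$ persists, and it has period $5$ along every subsequence.
The period $2$ limit is $g_\sigma$ along the even integers and $g_{\bar\sigma}$ along the odd ones.
These maps are not conjugate, because the simple fixed point of $g_\tau$ has multiplier $1-\tau^2$ and $\sigma^2$ is not real.
By Theorem~\ref{thm:quadratic}, a quadratic rescaling limit of the whole sequence with a multiple fixed point would be conjugate to both.
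So neither alternative holds until we pass to a subsequence.

\section{From sequences to dynamics on frames}\label{sec:frames}

To avoid repeated extractions we fix a non-principal ultrafilter $\omega$ on $\N$.
A property holds for {\sf most $n$} if it holds on a set belonging to $\omega$.
In Sections~\ref{sec:frames}--\ref{sec:quadratic} limits are taken along $\omega$, so every sequence in a compact metric space has a limit.
Finitely many such limits are always ordinary limits along a common subsequence.

\subsection{Reduction}
We denote a sequence $\{F_n\}\subset\rat^D$, $D\ge1$, by the single letter $F$, and we compose sequences term by term.
The limit of $F_n$ in $\P^{2D+1}$ is a pair $[P:Q]$ of homogeneous polynomials, not both zero.
Their finitely many common zeros in $\pone$ are the {\sf holes} of $F$.
Cancelling common factors in $P/Q$ gives a rational map $\widetilde F$, possibly constant, called the {\sf reduction} of $F$.
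Since the coefficients converge, $F_n\to\widetilde F$ uniformly on compact sets which contain no hole.
A non-constant rational map has finite fibers, and therefore
\begin{equation}\label{eq:comp}
\widetilde{F\circ H}=\widetilde F\circ\widetilde H\qquad\text{whenever $\widetilde H$ is not constant.}
\end{equation}

Two frames $M$, $L$ are {\sf equivalent} if $L^{-1}\circ M$ has non-constant reduction, that is, if $L_n^{-1}\circ M_n$ converges in $\rat^1$.
Let $\cB$ be the set of equivalence classes $[M]$.

\begin{lemma}\label{lem:action}
Given $F$ and a frame $M$, there is a frame $L$, unique up to equivalence, such that $L^{-1}\circ F\circ M$ has non-constant reduction.
\end{lemma}

\begin{proof}
Fix a Hermitian product on the homogeneous polynomials of degree $D$.
The numerator and denominator of $F_n\circ M_n$ span a plane. Let $P_n,Q_n$ be an orthonormal basis of this plane.
Then $P_n/Q_n=L_n^{-1}\circ F_n\circ M_n$ for some M\"obius transformation $L_n$.
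The limits of $P_n$ and $Q_n$ are orthonormal, so their quotient is not constant.
If $N$ is another frame, then by~\eqref{eq:comp} the reduction of $N^{-1}\circ F\circ M$ is non-constant exactly when that of $N^{-1}\circ L$ is.
\end{proof}

We write $F_*[M]=[L]$, and call the reduction of $L^{-1}\circ F\circ M$ the {\sf tangent map} of $F$ at $[M]$.
By~\eqref{eq:comp}, the map $F_*:\cB\to\cB$ is well defined, $(F\circ H)_*=F_*\circ H_*$, and tangent maps compose accordingly.

\subsection{Rescalings and cycles}
Let $f=\{f_n\}\subset\rat^d$ with $d\ge2$.
If $x=[M]$ has period $q$ under $f_*$, its {\sf return map} $g_x$ is the reduction of $M^{-1}\circ f^q\circ M$.
It is the composition of the tangent maps around the cycle, and its conjugacy class does not depend on $M$.
For $x,y$ in the same cycle we may thus write
\begin{equation}\label{eq:swap}
g_x=\beta\circ\alpha,\qquad g_y=\alpha\circ\beta ,
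\end{equation}
with $\alpha,\beta$ non-constant.
We say that the cycle is a {\sf rescaling cycle} if its return maps have degree at least $2$.

\begin{lemma}\label{lem:dictionary}
\leavevmode
\begin{enumerate}
\item[(a)] Let $M$ be a rescaling for $f$ with period $p$ and limit $g$.
For every $\omega$, the class $x=[M]$ lies in a rescaling cycle whose period $q$ divides $p$, and $g=g_x^{p/q}$.
\item[(b)] Two rescalings are dynamically dependent if and only if their classes lie in the same cycle for some $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The reduction of $M^{-1}\circ f^p\circ M$ is $g$, so $f_*^p(x)=x$, and (a) follows from~\eqref{eq:comp}.
If $[M]$ and $[L]$ lie in one cycle of period dividing $q$, then $f_*^m[M]=[L]$ and $f_*^{q-m}[L]=[M]$ for some $1\le m\le q$.
The two tangent maps are ordinary limits along a common subsequence, as Definition~\ref{def:sequence} requires.
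For the converse, take $\omega$ to contain the index set of the subsequence in that definition.
\end{proof}

\section{Critical values and rescalings}\label{sec:count}

Let $g$ be a rational map of degree at least $2$.
The critical values of $g^k$ are the points $g^j(c)$ with $c$ critical for $g$ and $1\le j\le k$.
Their number is bounded if $g$ is postcritically finite, and is at least $k$ otherwise.
In particular, $g$ is postcritically finite if and only if any one of its iterates is.
In~\eqref{eq:swap}, the finite-to-one map $\alpha$ sends critical values of $g_x^k$ to critical values of $g_y^{k+1}=\alpha\circ g_x^k\circ\beta$.
Hence either all return maps of a rescaling cycle are postcritically finite, or none is.

\begin{theorem}\label{thm:count}
A sequence $f\subset\rat^d$ has at most $2d-2$ rescaling cycles whose return maps are not postcritically finite.
\end{theorem}

The proof needs to know that critical values cannot appear in the limit out of nothing, even when the corresponding critical points are holes.

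\begin{lemma}\label{lem:values}
Suppose that $\widetilde F$ is not constant and that the critical values of $F_n$ are among $v_n^1,\dots,v_n^k$.
Then the critical values of $\widetilde F$ are among $\lim v_n^1,\dots,\lim v_n^k$.
\end{lemma}

\begin{proof}
Assume that $\widetilde F(c)$ is none of these limits.
Choose an open disc $V$ around $\widetilde F(c)$ which, for most $n$, contains no critical value of $F_n$.
For these $n$, the map $F_n$ is injective on every component of $F_n^{-1}(V)$, since $V$ is simply connected.

In suitable local coordinates at $c$ and $\widetilde F(c)$, the map $\widetilde F$ is $\xi\mapsto\xi^e$.
Take an annulus $W=\{\varepsilon<|\xi|<2\varepsilon\}$ so small that $\overline W$ contains no hole and $\widetilde F(\overline W)\subset V$.
For most $n$ we have $F_n(W)\subset V$, so $F_n$ is injective on the connected set $W$.
By Hurwitz's theorem $\widetilde F$ is injective on $W$. Thus $e=1$.
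\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Take $N$ such cycles, and let $[M_1],\dots,[M_s]$ be the list of all their elements.
Denote by $q_i$ and $g_i$ the period and the return map of $[M_i]$.
Each cycle contributes $1$ to the sum of the $1/q_i$, so $\sum_i 1/q_i=N$.

For $i\ne j$ the reduction of $M_j^{-1}\circ M_i$ is a constant $e_{ji}$.
Let $E_i$ be the finite set consisting of the points $e_{ij}$ and the holes of $M_j^{-1}\circ M_i$, for all $j\neq i$.
Say that $M_i$ {\sf sees} a sequence of points $v$ if $\lim M_i^{-1}(v)\notin E_i$.
In that case $\lim M_j^{-1}(v)=e_{ji}\in E_j$ for all $j\ne i$.
Hence a sequence of points is seen by at most one of our frames.

Let $m$ be a common multiple of the $q_i$.
The critical values of $f_n^m$ are the first $m$ images of the $2d-2$ critical points of $f_n$. Arrange them in $(2d-2)m$ sequences.
The reduction of $M_i^{-1}\circ f^m\circ M_i$ is $g_i^{m/q_i}$, which has at least $m/q_i$ critical values.
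By Lemma~\ref{lem:values}, each of them equals $\lim M_i^{-1}(v)$ for one of our sequences $v$.
So $M_i$ sees at least $m/q_i-\#E_i$ of these sequences. Summing over $i$ gives
$$Nm-\sum_i\#E_i\le(2d-2)m .$$
The sets $E_i$ do not depend on $m$, and $m$ may be arbitrarily large. Therefore $N\le2d-2$.
\end{proof}

\section{Quadratic dynamics on balls}\label{sec:quadratic}

The goal of this section is the following description of rescaling cycles in degree two.
Its last sentence will be needed for holomorphic families.

\begin{theorem}\label{thm:quadratic}
If $f\subset\rat^2$ has a rescaling cycle, then one of the following holds.
\begin{enumerate}
\item[(0)] There is only one rescaling cycle, and its period is $1$.
\item[(1)] There are exactly two rescaling cycles $\cO$, $\cO'$, with periods $q'>q>1$, where $q$ is the period of $\cO$.
The return maps of $\cO$ are quadratic, with a multiple fixed point and a prefixed critical point.
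Those of $\cO'$ are conjugate to a quadratic polynomial.
\item[(2)] There is only one rescaling cycle. Its period exceeds $1$, and its return maps are quadratic with a multiple fixed point.
\end{enumerate}
In case {\rm(1)}, if $[M']\in\cO'$, then there is $\zeta\in\C$ such that the frame sending $0,1,\infty$ to three suitable iterates $f^{j_1}(M'(\zeta))$, $f^{j_2}(M'(\zeta))$, $f^{j_3}(M'(\zeta))$ has its class in $\cO$.
\end{theorem}

\subsection{Orders of magnitude}
Let $K$ be the field of complex sequences, two of which are identified if they agree for most $n$.
Each $z\in K$ has a limit $\tilde z\in\pone$. The elements with finite limit form a ring $\fO$, which contains $z$ or $1/z$ for every $z\neq0$.
In this section $|z|$ denotes the {\sf order of magnitude} of $z$, that is, its class modulo the units of $\fO$.
We write $|z|\le|w|$ if $z\in w\fO$.
The non-zero orders of magnitude form a totally ordered group, and
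$$|zw|=|z|\,|w|,\qquad |z+w|\le\max(|z|,|w|),$$
with equality in the second relation when $|z|\ne|w|$.
Note that $|z|<1$, $|z|=1$ and $|z|>1$ mean $\tilde z=0$, $\tilde z\in\C^\times$ and $\tilde z=\infty$, respectively.

A {\sf ball} is a set $B(z,r)=\{w\in K: |w-z|\le r\}$ with $r\neq0$.
Any of its points may serve as its center, so two balls of the same radius are equal or disjoint.

Every frame is equivalent to an affine frame $u\mapsto z+\rho u$.
Indeed, we may precompose $M_n$ with a rotation of the sphere taking $\infty$ to $M_n^{-1}(\infty)$, and the rotation group is compact.
The affine frames $z+\rho u$ and $z'+\rho'u$ are equivalent if and only if $|z-z'|\le|\rho|=|\rho'|$, that is, $B(z,|\rho|)=B(z',|\rho'|)$.
We thus identify $\cB$ with the set of balls.

\subsection{The image of a ball}
We will reduce Theorem~\ref{thm:quadratic} to the case
\begin{equation}\label{eq:normal}
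f(z)=a\Bigl(z+\frac1z\Bigr)+b,\qquad a,b\in K,\quad |a|\ge1,
\end{equation}
which we assume in Lemmas~\ref{lem:radius}--\ref{lem:second}. The critical points are $\pm1$.

\begin{lemma}\label{lem:radius}
Let $B=B(z,r)$.
\begin{enumerate}
\item[(a)] If $0\in B$, then $f_*B=B\bigl(b,|a|\max(r,1/r)\bigr)$. The tangent map has degree $2$ if and only if $r=1$.
\item[(b)] If $0\notin B$, then $f_*B=B\bigl(f(z),|a|\lambda r\bigr)$, where
$$\lambda=\begin{cases}1&\text{if }|z|>1,\\ \max(r,|z^2-1|)&\text{if }|z|=1,\\ |z|^{-2}&\text{if }|z|<1.\end{cases}$$
In affine frames the tangent map is a polynomial. It has degree $2$ if and only if $B$ contains $1$ or $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\rho\in K$ with $|\rho|=r$.
Part (a) is read off from $f(\rho u)=b+a(\rho u+\rho^{-1}u^{-1})$.
In (b) we have $r<|z|$ and
$$f(z+\rho u)-f(z)=a\rho\cdot\frac{(1-z^{-2})\,u+(\rho/z)\,u^2}{1+(\rho/z)\,u}.$$
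The denominator reduces to $1$.
The larger of the two coefficients in the numerator has order of magnitude $\lambda$, and dividing by it leaves a non-constant polynomial reduction.
This polynomial is quadratic exactly when $|1-z^{-2}|\le r/|z|$.
If $|z|\ne1$, the inequality fails and $\pm1\notin B$.
If $|z|=1$, it says that $\min(|z-1|,|z+1|)\le r$, because one of these two factors of $|z^2-1|$ equals $1$.
\end{proof}

Call a ball {\sf small} if its radius is less than $1$ and it does not contain $0$.
If a ball $B$ of radius $r$ is not small, the lemma shows that $f_*B$ has radius at least $|a|\max(r,1)$.
Consequently, a cycle consists either of small balls or of balls of radius at least $1$, and the second possibility requires $|a|=1$.
Part (b) also gives two facts about small balls.
If $B$ is small, then $f(z)\in f_*B$ for all $z\in B$.
And every rescaling cycle of small balls has a member containing $1$ or $-1$.

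\begin{lemma}\label{lem:unique}
Each critical point $c=\pm1$ lies in at most one small periodic ball.
\end{lemma}

\begin{proof}
Suppose that $B(c,r)$ and $B(c,s)$ are small and periodic, with $r<s$.
Their $j$-th images are small balls with the common center $f^j(c)$. Let $r_j$ and $s_j$ be their radii.
For a fixed center, $\lambda$ is a non-decreasing function of the radius, so the ratios $s_j/r_j$ are non-decreasing in $j$.
But $s_1/r_1=(s/r)^2>s/r$, which contradicts periodicity.
\end{proof}

\subsection{The attracting case}

\begin{lemma}\label{lem:attracting}
If $|a|>1$, there is at most one rescaling cycle, and its period is $1$.
\end{lemma}

\begin{proof}
A rescaling cycle consists of small balls. Their union $U$ contains a critical point $c=\pm1$ and satisfies $f(U)\subset U$.
Choose $z\in U$ maximizing $R=|z-c|$.
From the identity $a(z-c)^2=z\,(f(z)-f(c))$ we get $|a|R^2\le\max(1,R)\,R$.
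Since $|a|>1$, this forces $R\le1/|a|$, and in particular $|f(c)-c|\le1/|a|$.
By Lemma~\ref{lem:radius}(b) the small ball $B(c,1/|a|)$ is fixed, and by Lemma~\ref{lem:unique} it is the given cycle.
Finally, $|f(c)-c|<1$ cannot hold for both critical points, because $f(1)-f(-1)=4a$.
\end{proof}

\subsection{The indifferent case}
Now assume that $|a|=1$.
Let $B_0=B(0,1)$, and consider the isometry $A(z)=az+b$ of $K$. It satisfies
\begin{equation}\label{eq:affine}
|f(z)-A(z)|=1/|z| .
\end{equation}
By Lemma~\ref{lem:radius}, $f_*B=A(B)$ for every ball $B$ of radius at least $1$, and $B_0$ is the only such ball with a quadratic tangent map.
So the only possible rescaling cycle of such balls is the orbit of $B_0$.

\begin{lemma}\label{lem:parabolic}
If $B_0$ is periodic with period $q>1$, then $|b|>1$ and the return map of $B_0$ is
$$g(u)=u+\frac1u+\tau$$
for some $\tau\in\C$. Moreover, $f^q(z)$ has limit $g(\tilde z)$ whenever $|z|=1$.
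\end{lemma}

\begin{proof}
Since $B(b,1)=A(B_0)\ne B_0$, we have $|b|>1$.
Since $A^q(0)=b(1+a+\dots+a^{q-1})$ lies in $B_0$, we get $|a^q-1|\le1/|b|<1$.
Thus $A^q$ reduces to a translation $u\mapsto u+\tau$.

Let $|z|=1$. Then $f(z)=A(z+1/z)\in A(B_0)$.
The balls $A^j(B_0)$ with $0<j<q$ are disjoint from $B_0$, so $|f-A|<1$ on them by~\eqref{eq:affine}.
Induction gives $|f^j(z)-A^j(z+1/z)|<1$ for $1\le j\le q$.
The case $j=q$ is the last assertion, and applying it to constant sequences $z$ identifies the return map.
\end{proof}

Observe that $g$ has critical points $\pm1$, that $\infty$ is a multiple fixed point, and that $g(0)=\infty$.

\begin{lemma}\label{lem:second}
Suppose that $c=\pm1$ lies in a small ball $B$ of period $q'$.
Then $B_0$ is periodic, its period satisfies $1<q<q'$, and $g^m(c)=0$ for some $m\ge1$.
Moreover, the orbit of $B$ contains three balls whose points have limits $c$, $\infty$ and $0$, respectively.
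\end{lemma}

\begin{proof}
Let $z_j=f^j(c)\in f_*^jB$, and let $r<1$ be the radius of $B$.
By Lemma~\ref{lem:radius}(b), the radius drops from $r$ to $r^2$ at the first step, and it cannot grow at a step where $|z_j|\ge1$.
Yet it returns to $r$ after $q'$ steps.
So there is a first $k$ with $|z_k|<1$, and $1\le k<q'$.

For $j<k$ we have $|z_{j+1}-A(z_j)|\le1$ by~\eqref{eq:affine}. Hence $z_j\in A^j(B_0)$ for all $j\le k$.
As $z_k\in B_0$, it follows that $A^k(B_0)=B_0$. So $B_0$ is periodic, and $k=mq$ for some $m\ge1$.

If $q=1$, then $|b|\le1$. In that case $|z_{k+1}|>1$ and $f$ preserves the set $\{|z|>1\}$, so the orbit of $c$ could not keep returning to $B$.
Therefore $1<q\le k<q'$.
The points $z_0,z_q,\dots,z_{(m-1)q}$ lie in $B_0$, and by the choice of $k$ they satisfy $|z|=1$.
Lemma~\ref{lem:parabolic} now gives $g^m(c)=\tilde z_k=0$.

Finally, $|z_1|=|b|>1$, so the small balls $B$, $f_*B$ and $f_*^kB$ are as required.
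\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
The statement is invariant under conjugation of $f$ by a frame.
Each $f_n$ has a fixed point whose multiplier $\mu_n$ lies within Euclidean distance $3$ of $1$.
This is clear if there is a multiple fixed point, and follows from the fixed point formula otherwise.
Place that fixed point at $\infty$.

Assume first that $\mu_n\ne0$ for most $n$.
Place the other preimage of $\infty$ at $0$, and scale so that the critical points are $\pm1$.
Then $f$ has the form~\eqref{eq:normal} with $a=1/\mu$.
If $|a|>1$, Lemma~\ref{lem:attracting} gives (0).
If $|a|=1$ and there is no rescaling cycle of small balls, the only rescaling cycle is that of $B_0$. Then (0) holds, or else (2) holds by Lemma~\ref{lem:parabolic}.
Here we use that all return maps of a cycle are conjugate when one of them is quadratic, since $\alpha$ or $\beta$ in~\eqref{eq:swap} then has degree $1$.

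Suppose now that $|a|=1$ and that there is a rescaling cycle $\cO'$ of small balls. One of its balls contains a critical point $c$.
By Lemma~\ref{lem:second}, $B_0$ lies in a cycle $\cO$ of period $q$ with $1<q<q'$, and $g^{m+1}(c)=\infty$.
By Fatou's theorem, the other critical point $-c$ has an infinite orbit under $g$.
By Lemma~\ref{lem:second} again, $-c$ lies in no small periodic ball.
By Lemma~\ref{lem:unique}, $c$ lies in only one.
Thus $\cO'$ is the only rescaling cycle of small balls, and exactly one of its tangent maps is quadratic.
All of them are polynomials, so the return maps of $\cO'$ are quadratic polynomials. This proves (1).

Let $M'$ represent a ball of $\cO'$.
Since $M'$ is equivalent to an affine frame, $M'(\zeta)$ belongs to that ball for all $\zeta\in\C$ with at most one exception.
By Lemma~\ref{lem:second}, three iterates of $M'(\zeta)$ have the distinct limits $c,\infty,0$.
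The frame sending $0,1,\infty$ to these iterates converges in $\rat^1$, so it represents $B_0\in\cO$.

It remains to treat the case where $\mu_n=0$ for most $n$, in which we may take $f_n(z)=\kappa_n+z^2$.
Consider two rescaling cycles, possibly equal, and choose frames for their finitely many elements.
Put $h_n(z)=\kappa_n+z^2/(1+\varepsilon_nz)$.
For fixed $n$ this map tends to $f_n$ in $\rat^2$ as $\varepsilon_n\to0$.
We may therefore choose non-zero $\varepsilon_n$ tending to $0$ so fast that $L^{-1}\circ h\circ M$ and $L^{-1}\circ f\circ M$ have the same reduction for all the chosen frames $L,M$.
Then both cycles are rescaling cycles for $h$.
The multiplier of $h_n$ at $\infty$ is $\varepsilon_n$, so $h$ is conjugate to a map~\eqref{eq:normal} with $|a|>1$.
By Lemma~\ref{lem:attracting} the two cycles coincide and have period $1$. Thus (0) holds.
\end{proof}

\section{From cycles to sequences and holomorphic families}\label{sec:back}

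\begin{proof}[Proof of Theorem~\ref{thm:sequence}]
By Lemma~\ref{lem:dictionary}, pairwise dynamically independent rescalings lie in distinct rescaling cycles, and their limits are iterates of the return maps.
The two bounds now follow from Theorems~\ref{thm:count} and~\ref{thm:quadratic}.

A quadratic map is not a proper iterate.
So, again by Lemma~\ref{lem:dictionary}, dependent rescalings with quadratic limits have the same period.
In particular, alternatives (1) and (2) exclude each other.

Suppose that $d=2$ and that some rescaling has period at least $2$ along every subsequence.
Its class is not fixed for any $\omega$, so case (0) of Theorem~\ref{thm:quadratic} never occurs.
If $[M]$ lies in a rescaling cycle of period $q$, we can extract a subsequence along which $M^{-1}\circ f^j\circ M$ converges to its reduction for all $1\le j\le q$.
For this subsequence, $M$ is a rescaling with period $q$ and limit $g_{[M]}$.

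If case (1) occurs for some $\omega$, extract in this way simultaneously for a frame of $\cO$ and a frame of $\cO'$.
The resulting rescalings have quadratic limits and different periods, so they are independent, and alternative (1) holds.
Otherwise case (2) occurs for every $\omega$. Fix one $\omega$ and extract for a frame $M$ of its rescaling cycle.
For an ultrafilter containing the index set of this subsequence there is again only one rescaling cycle.
Hence every rescaling of the subsequence is dependent on $M$, and alternative (2) holds.
\end{proof}

Extraction was needed only to produce rescalings, not to describe given ones.
For instance, if a quadratic sequence has two independent rescalings whose periods do not drop along any subsequence, then their limits are return maps, and alternative (1) holds for the whole sequence.

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Fix non-zero parameters $t_n\to0$ and an ultrafilter $\omega$.
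Write $f=\{f_{t_n}\}$, and $M=\{M_{t_n}\}$ for a moving frame $\{M_t\}$.
The coefficients of $L_t^{-1}\circ f_t^\ell\circ M_t$ may be taken holomorphic in $t$, and after dividing by a power of $t$ they do not all vanish at $0$.
So these maps converge outside a finite set as $t\to0$, and their limit is the reduction of $L^{-1}\circ f^\ell\circ M$.
It follows that $\{M_t\}$ is a rescaling of period $q$ exactly when $[M]$ lies in a rescaling cycle of period $q$, and its limit is then the return map.
Likewise, two rescalings are dependent exactly when their classes lie in the same cycle.
Theorems~\ref{thm:count} and~\ref{thm:quadratic} give the two bounds, and the alternatives exclude each other.

Suppose that $d=2$ and that some rescaling has period at least $2$. Then case (0) of Theorem~\ref{thm:quadratic} does not occur.
In case (2) we obtain alternative (2), and the same is true in case (1) if no moving frame has its class in $\cO'$.

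Assume, finally, that $[M']\in\cO'$ for a moving frame $\{M'_t\}$.
With the notation of Theorem~\ref{thm:quadratic}, consider the three points $f_t^{j_i}(M'_t(\zeta))$.
They have homogeneous coordinates which are holomorphic at $t=0$.
They are pairwise distinct at $t=t_n$ for most $n$, and hence for all small $t\ne0$.
The M\"obius transformation $M_t$ sending $0,1,\infty$ to them has coefficients polynomial in these coordinates, so $\{M_t\}$ is a moving frame.
Its class lies in $\cO$. Therefore alternative (1) holds for $\{M_t\}$ and $\{M'_t\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ArfeuxApprox}
M.~Arfeux, \emph{Approximability of dynamical systems between trees of spheres}, Indiana Univ. Math. J. \textbf{65} (2016); arXiv:1408.2118.

\bibitem{ArfeuxTrees}
M.~Arfeux, \emph{Dynamics on trees of spheres}, J. Lond. Math. Soc. (2) \textbf{95} (2017); arXiv:1406.6347.

\bibitem{DeMarcoIteration}
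L.~DeMarco, \emph{Iteration at the boundary of the space of rational maps}, Duke Math. J. \textbf{130} (2005), 169--197.

\bibitem{DeMarcoQuadratic}
L.~DeMarco, \emph{The moduli space of quadratic rational maps}, J. Amer. Math. Soc. \textbf{20} (2007), 321--355.

\bibitem{Epstein}
A.~L. Epstein, \emph{Bounded hyperbolic components of quadratic rational maps}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 727--748.

\bibitem{FavreGong1}
C.~Favre and C.~Gong, \emph{Non-Archimedean techniques and dynamical degenerations}, arXiv:2406.15892.

\bibitem{FavreGong2}
C.~Favre and C.~Gong, \emph{Generalized rescaling limits of a sequence of rational maps}, arXiv:2605.10131.

\bibitem{KiwiQuadratic}
J.~Kiwi, \emph{Puiseux series dynamics of quadratic rational maps}, Israel J. Math. \textbf{201} (2014); arXiv:1106.0059.

\bibitem{KiwiRescaling}
J.~Kiwi, \emph{Rescaling limits of complex rational maps}, Duke Math. J. \textbf{164} (2015), 1437--1470; arXiv:1211.3397.

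\bibitem{Luo}
Y.~Luo, \emph{Trees, length spectra for rational maps via barycentric extensions, and Berkovich spaces}, Duke Math. J. \textbf{171} (2022); arXiv:1907.06220.

\bibitem{MilnorQuadratic}
J.~Milnor, \emph{Geometry and dynamics of quadratic rational maps}, Experiment. Math. \textbf{2} (1993), 37--83.

\bibitem{MilnorBook}
J.~Milnor, \emph{Dynamics in one complex variable}, third ed., Ann. of Math. Stud. 160, Princeton University Press, 2006.

\bibitem{NiePilgrim}
H.~Nie and K.~M. Pilgrim, \emph{Bounded hyperbolic components of bicritical rational maps}, arXiv:1903.08873.

\bibitem{Stimson}
J.~Stimson, \emph{Degree two rational maps with a periodic critical point}, Ph.D. thesis, University of Liverpool, 1993.

\end{thebibliography}

\end{document}
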